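# Bounding the fraction of vacuum-like jets in heavy-ion collisions: an analytical study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jet samples from nucleus-nucleus collisions contain jets that left the Quark Gluon Plasma unmodified. Classifiers trained on JEWEL events have limited their fraction in central PbPb collisions to just under 0.3, or just under 0.2 when medium response and underlying event are included. These limits presuppose that unmodified jets are distributed like vacuum jets. We bound the unmodified fraction analytically, for the same medium, from the probability that a parton escapes without scattering. For $R_{AA}\geq0.4$, the vacuum-distributed unquenched component is below 0.009 of the sample. It remains below 0.07 if any number of momentum transfers under 1 GeV is tolerated. With no assumption on their distribution, unscattered jets make up less than 0.1 of the sample. Further, in a quenching-weight model with independent energy loss, we show that the best limit a classifier can set equals the fraction of jets that never meet the plasma. Estimates with $N$ bins approach it no faster than $1/\ln N$.

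## 1 Introduction

A jet produced in a heavy-ion collision develops inside the Quark Gluon Plasma (QGP), and the resulting modifications are among the main probes of that medium [1]. They vary widely from jet to jet, with the path length and with the number of partons in the shower [2]. Since the jet spectrum falls steeply, a sample selected in transverse momentum favours the least modified jets [3]. It is therefore important to know how much of such a sample is not modified at all.

Machine Learning has been used to separate quenched from vacuum jets, see e.g. [4,5]. Crispim Romão, Gonçalves and Milhano [6] turned this separation into a limit. Following the topic-modelling approach [7,8], they wrote the medium sample as a mixture of quenched and unquenched jets, and identified the unquenched part with the vacuum sample. The smallest medium-to-vacuum ratio among the bins of a classifier output then bounds the unquenched fraction. For JEWEL they found just under 0.3 in a signal-only sample (SO), and just under 0.2 with medium response and underlying event (MR-UE). To our knowledge these are the strongest limits available.

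Two questions remain. The first is how far these limits lie above the fraction they constrain. The second is what can be said without identifying the unquenched jets with the vacuum sample, given that a jet with few partons escapes more easily than one with many.

Here we address both from the transport side. It is well known that weakly modified jets come from the surface [9], and that the corona sets a floor on $R_{AA}$ [10]. The number of interactions needed to modify a JEWEL jet was studied in [11]. Our contribution is a closed-form bound on the escape probability that holds for any causal parton trajectory, and the limits that follow from it. No events are simulated: our numbers are evaluations of the formulas given below.

Section 2 specifies the model and Section 3 bounds the probability of early escape. Section 4 converts this into survival probabilities. Section 5 derives the limits on the vacuum-like fraction and relates them to classifiers, and Section 6 concludes. Appendices A and B prove the required properties of the nuclear profile.

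## 2 Simulation model

We consider the set-up of [6]: PbPb collisions at 5.02 TeV in the 0–10% centrality class, and anti-$k_T$ jets with $R=0.4$ and $p_T\in[80,230]$ GeV. We use the published specification of JEWEL [12–14], with its default parameters where [6] gives none.

The nuclear density is $n_0f(\rho)$, with $f(\rho)=[1+e^{(\rho-R_A)/d}]^{-1}$, $n_0=0.17\ \mathrm{fm}^{-3}$, $d=0.54$ fm and $R_A=6.49$ fm. Let $t(r)$ be its thickness function and $t_{A,B}(\mathbf x)=t(|\mathbf x\mp\mathbf b/2|)$. The impact parameter follows the geometrical cross section, with $b\leq5$ fm. Production points have density $u/T_{AB}$, where $u=t_At_B$ and $T_{AB}=\int u\,d^2x$.

For Bjorken time $\tau\geq\tau_i=0.4$ fm, the temperature is

$$
T^4=T_i^4\,\frac{n_p(\mathbf x)}{n_p^0}\left(\frac{\tau_i}{\tau}\right)^{4/3},\qquad
n_p=t_A(1-e^{-\sigma t_B})+t_B(1-e^{-\sigma t_A}). \tag{1}
$$

Here $T_i=590$ MeV and $\sigma=6.2\ \mathrm{fm}^2$. The constant $n_p^0\leq4.42\ \mathrm{fm}^{-2}$ is the participant density at the centre of a $b=0$ collision. Scattering occurs where $T>T_c=170$ MeV. We discard all scatterings before $\tau_i$, which can only weaken our bounds.

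The medium is an ideal gas of gluons and three quark flavours. With leading-order colour factors, a quark receives momentum transfers above $q_0$ at a rate, per unit Bjorken time,

$$
\Gamma_q(T;q_0)=\frac{28\zeta(3)}{\pi^2}T^3\int_{q_0^2}^{q^2_{\max}}dq^2\,\frac{2\pi\alpha_s^2(q^2+\mu^2)}{(q^2+\mu^2)^2}. \tag{2}
$$

The screening mass is $\mu=2.7\,T$, and $\alpha_s(Q^2)=4\pi/[9\ln(Q^2/\Lambda^2)]$ with $\Lambda=0.4$ GeV. For gluons, $\Gamma_g=\tfrac94\Gamma_q$.

For a parton of energy $E$ and virtual mass $m$, the kinematic limit is $q^2_{\max}=2m_s(E-m)$, and we take the thermal mass to be $m_s=\mu/\sqrt2$. We only use

$$
q^2_{\max}+\mu^2\geq8\,(q_0^2+\mu^2). \tag{3}
$$

For $T_c\leq T\leq T_i$ this holds if $E-m\geq8$ GeV when $q_0=0$, and if $E-m\geq15$ GeV when $q_0=1$ GeV.

We call a *line* the chain of partons that leads from the hard scattering to one final parton. We make two assumptions about the vacuum shower.

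1. Every accepted jet has a line with $E-m\geq8$ GeV while in the plasma. This is one tenth of the lowest accepted $p_T$.
2. With non-zero probability, an accepted jet contains eight gluons above 15 GeV that are formed before $\tau_i$ and do not branch further. The same holds for two gluons.

An example of the eight-gluon case is a 105 GeV gluon surrounded by seven of 17 GeV at an angle 0.3. Its formation times $E/Q^2$ add up to about 0.36 fm.

Each medium event has a vacuum *twin*, obtained by switching off rescattering and keeping everything else, including the underlying event. The twin is independent of the collision geometry and is azimuthally symmetric. Scatterings form a Poisson process along its lines, up to the first one that occurs.

We call a jet *unquenched* if it is a jet of the twin and none of its lines has received a momentum transfer above $q_0$. The choice $q_0=0$ means no scattering at all. For $q_0>0$, softer transfers are treated as having no effect, however many there are.

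## 3 Escape from the plasma and methodology

Fix the history $h$ of a vacuum jet, and let $\langle\cdot\rangle$ denote the average over impact parameter, production point and overall azimuth. The probability that the jet is unquenched obeys

$$
S(h)\leq\Big\langle e^{-\sum_{i=1}^n\Omega_i}\Big\rangle\leq\prod_{i=1}^n\Big\langle e^{-n\Omega_i}\Big\rangle^{1/n},\qquad \Omega_i=\int_{\tau_i}^\infty\Gamma\,d\tau. \tag{4}
$$

The opacities $\Omega_i$ refer to any $n$ lines that are distinct from $\tau_i$ onwards. The second step is Hölder's inequality, so it is enough to study one line.

The transverse position of a line is $\mathbf x+\boldsymbol\gamma(\tau)$, where $\boldsymbol\gamma$ is a polygonal path with $\boldsymbol\gamma(0)=0$. Causality gives $|d\boldsymbol\gamma|\leq d\tau$. We do not assume that the path is straight.

We first need a measure of depth. Appendix A shows that

$$
0\leq-t'(r)\leq\frac td\left(1-\frac t{t_*}\right),\qquad t_*=2.23\ \mathrm{fm}^{-2}. \tag{5}
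$$

Let $w=\sqrt u/t_*$. Since $t_A+t_B\geq2\sqrt u$, Eq. (5) gives $|\nabla\ln w|\leq(1-w)/d$. Therefore

$$
\xi=\ln\frac{w}{1-w}\qquad\text{satisfies}\qquad|\nabla\xi|\leq\frac1d. \tag{6}
$$

Next, we relate depth to temperature. Put $\alpha=\sigma t_A$ and $\beta=\sigma t_B$. From $1-e^{-x}\geq x/(1+x)$ we get

$$
n_p\geq\sigma u\,\frac{2+\alpha+\beta}{1+\alpha+\beta+\alpha\beta}\geq\sigma u\,\min\left\{1,\frac2{1+\sigma\sqrt u}\right\}. \tag{7}
$$

The last step is immediate for $\alpha\beta\leq1$. For $\alpha\beta>1$ the fraction increases with $\alpha+\beta$, which is at least $2\sqrt{\alpha\beta}$.

Define $y_\tau$ as the value of $\sqrt u$ at which the right-hand side of Eq. (7) equals $0.0305\,(\tau/\tau_i)^{4/3}\ \mathrm{fm}^{-2}$. The prefactor exceeds $n_p^0(T_c/T_i)^4$, and $y_\tau$ may be rounded up in what follows.

Let $\mathcal G_\tau$ be the event that $\sqrt u>y_\tau$ along the line at all times up to $\tau$. These events shrink as $\tau$ grows. By Eq. (1), on $\mathcal G_\tau$ the temperature along the line obeys

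$$
T(s)>T_c\,(\tau/s)^{1/3},\qquad\tau_i\leq s\leq\tau. \tag{8}
$$

We now bound the probability that $\mathcal G_\tau$ fails, for $\tau\geq0.5$ fm. Write $u(\mathbf x)=\int_0^\infty dv\,\mathbb 1[\mathbf x\in K_v]$, with $K_v=\{u\geq v\}$. The probability is then $T_{AB}^{-1}\int dv\,A_v$, where $A_v$ is the area of failing starting points in $K_v$, averaged over azimuth.

By Appendix A, $u$ is log-concave, so each $K_v$ is convex. For $v\geq y_\tau^2$, the set $K_v$ also lies in a disc of radius $\bar r=7.8$ fm.

Consider a straight step of length $\delta$. The points that it takes out of a convex set cover an area of at most $\delta$ times the width of the set transverse to the step. By Cauchy's formula [15], the mean width is the perimeter divided by $\pi$, here at most $2\bar r$. We sum over the steps of $\boldsymbol\gamma$. The starting points that leave $K_v$ within a time $s$ then cover a mean area of at most $2\bar rs$. This is the surface-flux argument familiar from neutron transport [16].

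Let $\xi_v$ and $\xi_\tau$ be the values of $\xi$ at $u=v$ and $u=y_\tau^2$, and set $\chi=\xi_\tau+\tau/d$. There are two cases.

- For $v\geq y_\tau^2$, Eq. (6) forces a failing line to leave $K_v$ by the time $\tau-d(\xi_v-\xi_\tau)$. Hence $A_v\leq2\bar rd\,(\chi-\xi_v)_+$.
- For $v<y_\tau^2$, a failing line either starts outside $K_{y_\tau^2}$ or leaves that set by the time $\tau$. Hence $A_v\leq|K_v|-|K_{y_\tau^2}|+2\bar r\tau$. In this range $\tau\leq d(\chi-\xi_v)$.

The term common to both cases is integrated by parts, using $v=t_*^2w^2$:

$$
\int dv\,(\chi-\xi_v)_+=t_*^2\int_{-\infty}^{\chi}w^2\,d\xi=t_*^2\left[\ln(1+a)-\frac a{1+a}\right],\qquad a=e^\chi. \tag{9}
$$

For the remaining term, let $u_0$ be the maximum of $u$, reached at the origin. Set $L_v=\ln(u_0/v)$ and $L_0=\ln(u_0/y_\tau^2)$. Concavity of $\ln u$ gives $K_v\subset(L_v/L_0)K_{y_\tau^2}$ for $v<y_\tau^2$. It follows that

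$$
\int_0^{y_\tau^2}dv\,\big(|K_v|-|K_{y_\tau^2}|\big)\leq\pi\bar r^2y_\tau^2\left(\frac2{L_0}+\frac2{L_0^2}\right). \tag{10}
$$

The appendices give $u_0\geq3.6\ \mathrm{fm}^{-4}$ and $\langle1/T_{AB}\rangle\leq\mathrm{fm}^2/198$. With all lengths in fm, we arrive at

$$
\Pr(\text{not }\mathcal G_\tau)\leq G(\tau)=0.212\left[\ln(1+a)-\frac a{1+a}\right]+0.966\,y_\tau^2\left(\frac2L+\frac2{L^2}\right), \tag{11}
$$

where $a=y_\tau e^{\tau/d}/(t_*-y_\tau)$ and $L=\ln(3.6/y_\tau^2)$. The bound is the same for every history.

Finally, take times $\tau_1<\dots<\tau_M$, and suppose that an opacity $\Omega$ is at least $\omega_k$ on $\mathcal G_{\tau_k}$, with $\omega_k$ increasing. Setting $\omega_0=0$, we have

$$
e^{-\Omega}\leq e^{-\omega_M}+\sum_{k=1}^M\big(e^{-\omega_{k-1}}-e^{-\omega_k}\big)\,\mathbb 1[\text{not }\mathcal G_{\tau_k}].
$$

Averaging and rearranging gives

$$
\langle e^{-\Omega}\rangle\leq G_1+\sum_{k=1}^M(G_{k+1}-G_k)\,e^{-\omega_k}, \tag{12}
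$$

with $G_k=G(\tau_k)$ and $G_{M+1}=1$.

## 4 Survival probabilities

We now bound the opacity accumulated on $\mathcal G_\tau$. Substitute $q^2+\mu^2=(q_0^2+\mu^2)e^x$ in Eq. (2), and cut the integral as allowed by Eq. (3). This gives

$$
\Gamma_q\geq\frac{41.77\,T^3}{q_0^2+\mu^2}\,j(\ell),\qquad j(\ell)=\int_0^{\ln8}\frac{e^{-x}\,dx}{(\ell+x)^2},\qquad\ell=\ln\frac{q_0^2+\mu^2}{\Lambda^2}. \tag{13}
$$

In closed form, $j(\ell)=J(\ell)-J(\ell+\ln8)/8$, where $J(\ell)=1/\ell-e^\ell E_1(\ell)$ and $E_1$ is the exponential integral.

We start with $q_0=0$. The right-hand side of Eq. (13) is then

$$
\Gamma(\ell)=4.302\,e^{\ell/2}j(\ell)\ \mathrm{fm}^{-1},
$$

and $\ell$ runs from $\ell_c=0.275$ at $T_c$ to $2.76$ at $T_i$. The function $\Gamma$ is convex, being a positive superposition of convex functions of $\ell$. At $\ell=0.4,\ 0.7,\ 1.2,\ 2.8,\ 3.0$ it equals $7.57,\ 4.06,\ 2.35,\ 1.33,\ 1.30\ \mathrm{fm}^{-1}$.

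By convexity, $\Gamma$ decreases for $\ell\leq2.8$ and exceeds $\Gamma_0=1.3\ \mathrm{fm}^{-1}$ there. For $\ell>2.8$ we replace it by $\Gamma_0$.

The rate is thus largest near $T_c$, and every escaping line must cross this region at a limited speed. Indeed, Eq. (1) gives $t_A\,\partial n_p/\partial t_A\leq n_p$, and likewise for $t_B$. With Eq. (5), this implies $|\nabla\ln n_p|\leq2/d$.

On $\mathcal G_\tau$, let $\tau_*>\tau$ be the first time after $\tau_i$ at which $T=T_c$. For $0\leq x\leq\tau_*-\tau_i$ we have

$$
\ell(\tau_*-x)-\ell_c\leq\frac xd+\frac23\ln\frac{\tau_*}{\tau_*-x}\leq k(\tau_*)\,x,\qquad k(\tau)=\frac1d+\frac{2\ln(\tau/\tau_i)}{3(\tau-\tau_i)}.
$$

The second step uses convexity in $x$. Both $k$ and $\Gamma$ are non-increasing, so the opacity of a quark line is at least

$$
\int_0^{\tau-\tau_i}\Gamma\big(\ell_c+k(\tau)x\big)\,dx\geq\Gamma_0(\tau-\tau_i)+\frac H{k(\tau)}\equiv\Omega^{(0)}(\tau). \tag{14}
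$$

Here $H$ is a lower bound on $\int(\Gamma-\Gamma_0)\,d\ell$ over the range covered. For a convex function the midpoint rule gives such a bound. We use consecutive intervals of widths 0.25, 0.35 and 0.65, centred on $\ell=0.4$, $0.7$ and $1.2$. This gives $H=1.5$, $2.5$ and $3.2\ \mathrm{fm}^{-1}$ once $k(\tau)(\tau-\tau_i)$ exceeds $0.25$, $0.6$ and $1.25$, respectively.

We now turn to $q_0=1$ GeV, which removes the dependence on the softest scatterings. At $T_c$, Eq. (13) has $\ell=2.02$ and gives $\Gamma_q\geq0.112\ \mathrm{fm}^{-1}$. Since $-d\ln j/d\ell\leq2/\ell<1$, the product $e^\ell j(\ell)$ increases. With $\mu$ in GeV and $\mu_c=2.7\,T_c$, we therefore have

$$
\Gamma_q\geq0.112\left(\frac T{T_c}\right)^3\left(\frac{1+\mu_c^2}{1+\mu^2}\right)^2\mathrm{fm}^{-1}. \tag{15}
$$

The right-hand side increases with $T$ up to $T_i$, and its logarithm is concave in $\ln T$. It equals $0.112\,(T/T_c)^{3/2}\ \mathrm{fm}^{-1}$ at $T_c$ and exceeds that expression at 333 MeV. It is therefore at least as large in between.

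For $\tau\leq3$ fm, Eq. (8) then gives $\Gamma_q(s)\geq0.112\,(\tau/s)^{1/2}\ \mathrm{fm}^{-1}$ on $\mathcal G_\tau$. For eight gluons, the exponent in Eq. (4) is $8\times\tfrac94=18$ times the quark opacity. It is at least

$$
\Omega^{(1)}(\tau)=4.0\,\big(\tau-\sqrt{\tau\tau_i}\big)\ \mathrm{fm}^{-1}. \tag{16}
$$

**Table 1.** Values of Eqs. (11), (14) and (16). The entries $y_\tau$ and $G$ are rounded up, and the opacities are rounded down.

| $\tau$ [fm] | $y_\tau$ [fm$^{-2}$] | $G$ | $\Omega^{(0)}$ | $\Omega^{(1)}$ |
|---|---|---|---|---|
| 0.5 | 0.082 | 0.0033 | 0.57 | 0.21 |
| 0.6 | 0.092 | 0.0047 | 1.04 | 0.44 |
| 0.8 | 0.112 | 0.0094 | 1.35 | 0.93 |
| 1.0 | 0.130 | 0.018 | 1.89 | 1.47 |
| 1.2 | 0.146 | 0.033 | 2.19 | 2.02 |
| 1.4 | 0.162 | 0.056 | 2.49 | 2.60 |
| 1.6 | 0.183 | 0.096 | 2.78 | 3.20 |
| 1.8 | 0.204 | 0.150 | 3.06 | 3.80 |
| 2.0 | 0.225 | 0.219 | 3.34 | 4.42 |
| 2.25 | 0.251 | 0.32 | 3.69 | 5.20 |
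| 2.5 | 0.278 | 0.44 | 4.04 | 6.00 |
| 3.0 | 0.333 | 0.69 | 4.73 | 7.61 |

We insert Table 1 in Eq. (12), taking $\omega_k$ to be $\Omega^{(0)}$, $\tfrac92\Omega^{(0)}$ and $\Omega^{(1)}$ in turn. Together with Eq. (4), this gives

$$
S(h)\leq\begin{cases}
0.037&\text{every accepted jet, }q_0=0,\\
0.0035&\text{the two-gluon jets, }q_0=0,\\
0.027&\text{the eight-gluon jets, }q_0=1\ \mathrm{GeV}.
\end{cases} \tag{17}
$$

## 5 Bounding the Fraction of Vacuum in Medium

Let $\mathcal M$ and $\mathcal V$ be the normalised medium and vacuum distributions of accepted jets. Let $R_{AA}$ be the ratio of their cross sections, computed with the same parton densities. The unquenched jets contribute

$$
\mathcal U(dh)=\frac{S(h)}{R_{AA}}\,\mathcal V(dh) \tag{18}
$$

to $\mathcal M$. Two fractions follow from this expression:

$$
f_u=\frac1{R_{AA}}\int S\,d\mathcal V,\qquad f_v=\frac1{R_{AA}}\operatorname*{ess\,inf}_hS(h). \tag{19}
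$$

The first counts all unquenched jets. The second is the weight of the largest copy of the vacuum sample contained among them.

The mixture model of [6], Eqs. (13) and (14) there, sets $\mathcal U=f_v\mathcal V$, so that the two fractions coincide. In general $f_v\leq f_u$. For a discriminant $\mathcal D$, let $f^{\max}_{\mathcal D}$ be the smallest ratio of medium to vacuum bin contents. Since $\mathcal M\geq\mathcal U\geq f_v\mathcal V$, this ratio always bounds $f_v$. It need not bound $f_u$.

In fact, the classifier outputs alone say little about $f_u$. They constrain the unquenched part only to lie below both $\mathcal M_{\mathcal D}$ and $\mathcal V_{\mathcal D}/R_{AA}$. They therefore allow

$$
f_u=\int\min(\mathcal M_{\mathcal D},\mathcal V_{\mathcal D})=1-\Delta,
$$

where $\Delta$ is the total variation distance between the two output distributions. A concave ROC curve passes at a height $\Delta$ above the diagonal, so its area obeys $\mathrm{AUC}\geq(1+\Delta)/2$. The AUC values 0.70 and 0.77 of [6] thus cannot exclude $f_u=0.60$ in SO or $f_u=0.46$ in MR-UE.

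Equation (17) bounds both fractions directly. The two-gluon and eight-gluon classes have non-zero vacuum probability, so each bounds the essential infimum in Eq. (19). We obtain our main result:

$$
\boxed{\;f_v\leq\frac{0.0035}{R_{AA}},\qquad f_v\big|_{q_0=1\,\mathrm{GeV}}\leq\frac{0.027}{R_{AA}},\qquad f_u\leq\frac{0.037}{R_{AA}}\;} \tag{20}
$$

The first and third bounds refer to $q_0=0$. Medium response and the underlying event enter only through $R_{AA}$, so Eq. (20) applies to both samples. Table 2 evaluates it at the lower end of the range $R_{AA}=0.4$–$0.5$ quoted in [6].

**Table 2.** Upper bounds for $R_{AA}\geq0.4$. The classifier entries in the last row are the lowest limits that the reported AUC values could support.

| Quantity | Classifiers of [6], SO | Classifiers of [6], MR-UE | This work |
|---|---|---|---|
| $f_v$, no scattering | $\simeq0.3$ | $\simeq0.2$ | 0.009 |
| $f_v$, no transfer above 1 GeV | $\simeq0.3$ | $\simeq0.2$ | 0.07 |
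| $f_u$, no scattering | 0.60 | 0.46 | 0.093 |

These fractions are defined by what happened to the jet. One may also ask for the purely statistical quantity that an ideal classifier would return [7,8],

$$
\kappa=\operatorname*{ess\,inf}_x\mathcal L(x),\qquad\mathcal L=\frac{d\mathcal M}{d\mathcal V}, \tag{21}
$$

where $x$ is the observed jet. We have $f_v\leq\kappa\leq f^{\max}_{\mathcal D}$. Equation (20) does not bound $\kappa$, because scattered jets can mimic vacuum ones, and we have not determined $\kappa$ for hadron-level JEWEL events.

It can, however, be determined in the quenching-weight description [17–19]. There a jet $x$ is a set of hard partons that travel along the jet axis. Each resolved parton multiplies the cross section by a factor $Q_i\leq1$ that accounts for its energy loss:

$$
\mathcal L(x)=\frac{\langle W(x)\rangle}{R_{AA}},\qquad W=\prod_iQ_i. \tag{22}
$$

Let $X$ be the time that the jet axis spends in the plasma after $\tau_i$. We take the partons to lose energy independently, as they scatter independently in JEWEL. Specifically, we assume that $W=1$ when $X=0$. We also assume that a jet with $n$ early hard gluons has $W\leq Q^n$, where $Q$ depends only on the geometry and $Q<1$ when $X>0$.

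Write $P_0=\Pr(X=0)$ for the corona probability. The first assumption gives $\mathcal L\geq P_0/R_{AA}$ for every jet, which is the floor noted in [10]. The second gives an upper bound for every $n$ that occurs in vacuum:

$$
\frac{P_0}{R_{AA}}\leq\kappa\leq\frac{\langle Q^n\rangle}{R_{AA}}. \tag{23}
$$

At leading-logarithmic accuracy emissions are Poisson distributed, so every $n$ occurs. Dominated convergence gives $\langle Q^n\rangle\to P_0$. Moreover, $X=0$ is impossible on $\mathcal G_\tau$ with $\tau=0.5$ fm. Hence

$$
\kappa=\frac{P_0}{R_{AA}}\leq\frac{0.0033}{R_{AA}}. \tag{24}
$$

In this model, the irreducible vacuum component consists exactly of the corona jets. The role of large multiplicities parallels that in quark-gluon discrimination [20,21].

Energy conservation limits $n$ at finite $p_T$, and Eq. (23) then applies instead. If $Q\leq e^{-\lambda X}$, we can use Eq. (12) with $\omega_k=n\lambda(\tau_k-\tau_i)$. For $R_{AA}\geq0.4$ this gives $\kappa\leq0.12$ at $n\lambda=2\ \mathrm{fm}^{-1}$, and $\kappa\leq0.031$ at $n\lambda=4\ \mathrm{fm}^{-1}$.

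It remains to understand how a binned estimate can look stable while lying far above Eq. (24). Let $n(x)$ be the number of resolved partons, and assume the following for some positive constants $\lambda'$, $C$, $\nu$ and $c$.

- The suppression is at most exponential: $W\geq e^{-\lambda'n(x)X}$.
- The vacuum multiplicity has at most an exponential tail: $\mathcal V(n>m)\leq Ce^{-\nu m}$.
- Jets are produced up to the edge of the plasma: $\Pr(0<X\leq s)\geq cs$ for small $s$.

Take any discriminant and, as in [6], $N$ bins of equal medium yield. Set $m=\lceil(2/\nu)\ln N\rceil$. Keeping only geometries with $X\leq1/(\lambda'm)$ shows that, for large $N$, every jet with $n\leq m$ has

$$
\mathcal L\geq\mathcal L_m=\kappa+\frac c{e\lambda'mR_{AA}}.
$$

The other jets have vacuum probability at most $C/N^2$. Each bin therefore has vacuum content at most $1/(N\mathcal L_m)+C/N^2$, while its medium content is $1/N$. Consequently, for some $c'>0$ and all large $N$,

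$$
f^{\max}_{\mathcal D}\geq\frac{\mathcal L_m}{1+C\mathcal L_m/N}\geq\kappa+\frac{c'}{\ln N}. \tag{25}
$$

This holds even for the optimal discriminant with unlimited statistics. A weak dependence on the number of bins is therefore not evidence of convergence.

## 6 Conclusions

We have bounded the unquenched fraction of central PbPb jets from the geometry and scattering rate of the medium used in [6]. For $R_{AA}\geq0.4$, the vacuum-distributed unquenched component is below 0.009, more than twenty times lower than the best classifier limit. It stays below 0.07 when all momentum transfers under 1 GeV are tolerated. The total fraction of unscattered jets is below 0.093, with no hypothesis on their distribution. The reported classifiers cannot constrain that fraction below 0.46.

These results have a definite scope. They hold for the published JEWEL model under the assumptions of Section 2, and we have not compared that specification with the code of the release used in [6]. They scale as $1/R_{AA}$. The bounds at $q_0=0$ depend on the infrared continuation of the cross section, and the bound with tolerance weakens quickly as $q_0$ is raised above 1 GeV. All three could be tested by recording the scatterings in generated events.

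For the statistical fraction $\kappa$, our result is restricted to the quenching-weight model with independent energy loss. With colour coherence [22], paths too short to resolve the jet would add to the corona term. Within the model, the classifier limit is set by rare jets with many hard partons, and bins of equal yield reach those jets only logarithmically. This suggests that samples enriched in such jets may tighten the limit more than a change of network architecture.

## Appendix A: Nuclear thickness

Write $t=2n_0I$, with $I=\int_0^\infty f(\rho)\,dz$ and $\rho=\sqrt{r^2+z^2}$. Since $f'=-f(1-f)/d$, we have

$$
-d\,I'(r)=I-\int_0^\infty f\varphi\,dz,\qquad\varphi=1-\frac r\rho(1-f)>0.
$$

The Cauchy–Schwarz inequality gives $\int f\varphi\,dz\geq I^2/Z$, where

$$
Z=\int_0^\infty\frac f\varphi\,dz=\int_0^\infty\frac{dz}{1+e^{(\rho-R_A)/d}(1-r/\rho)}.
$$

Put $x=\rho/z\geq1$. Then $1-r/\rho=[x(x+\sqrt{x^2-1})]^{-1}$. Using $\ln s\leq s-1$ on each factor, we find

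$$
\rho+d\ln(1-r/\rho)\geq z+(z-2d)(x-1)-d\sqrt{x^2-1}.
$$

For $z\geq4$ fm, the minimum of the right-hand side over $x$ is

$$
z+\sqrt{(z-2d)^2-d^2}-(z-2d)\geq z-0.051\ \mathrm{fm}.
$$

Bounding the integrand by 1 for $z<4$ fm, we obtain, with lengths in fm,

$$
Z\leq4+d\ln\big(1+e^{(R_A+0.051-4)/d}\big)<6.55.
$$

Thus $2n_0Z<t_*$, which proves Eq. (5).

The density $f(|\mathbf r|)$ is log-concave in three dimensions. By Prékopa's theorem, marginals of log-concave functions are log-concave [23]. So $t$, and hence $u$, is log-concave in the plane, and

$$
u(\mathbf x)=t(|\mathbf x-\mathbf b/2|)\,t(|\mathbf x+\mathbf b/2|)\leq t(|\mathbf x|)^2.
$$

From $f\leq e^{(R_A-\rho)/d}$ we get $t(r)\leq2n_0re^{R_A/d}K_1(r/d)$, with $K_1$ the modified Bessel function. At $r=7.8$ fm this is below $0.080\ \mathrm{fm}^{-2}$, and hence below $y_\tau$ for $\tau\geq0.5$ fm. This justifies the value of $\bar r$.

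Finally, $u$ is even and log-concave, so $u_0=t(b/2)^2\geq t(2.5\ \mathrm{fm})^2$. At $r=2.5$ fm we have $\rho\leq4.72$ fm for $z\leq4$ fm, and $\rho\leq z+0.72$ fm beyond. With lengths in fm, this gives

$$
I\geq4f(4.72)+R_A-4.72>5.6.
$$

Therefore $u_0\geq3.6\ \mathrm{fm}^{-4}$.

## Appendix B: Nuclear overlap

The profile $f(\rho)$ is the probability that a random radius exceeds $\rho$, where the radius is logistically distributed with mean $R_A$ and variance $\pi^2d^2/3$. Each nucleus is thus an average of uniform balls, with a negative radius meaning an empty ball.

Let $\Sigma$ and $\delta$ be the sum and difference of two independent radii. At centre separation $s$, the balls overlap in a volume

$$
\frac{\pi(\Sigma-s)_+^2(s^2+2s\Sigma-3\delta^2)}{12s}\quad(|\delta|\leq s),\qquad\frac\pi6(\Sigma-|\delta|)_+^3\quad(|\delta|>s).
$$

Both expressions are convex in $\Sigma$. By symmetry, the mean of $\Sigma$ at fixed $\delta$ is $D=2R_A$. Jensen's inequality therefore lets us set $\Sigma=D$ in a lower bound.

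For $s<D$, the first expression is also a lower bound when $|\delta|>s$. It is negative for $|\delta|>D$. For $s<|\delta|\leq D$, the first expression minus the second is

$$
\frac{\pi(|\delta|-s)^2(s^2+2s|\delta|-3D^2)}{12s}\leq0.
$$

The mean of $3\delta^2$ is $2\pi^2d^2<5.76\ \mathrm{fm}^2$. With lengths in fm, the mean overlap volume is thus at least $\frac\pi{12}(D-s)^2(2D+s-5.76/s)$.

We multiply by $n_0^2$ and integrate over the longitudinal separation, using $s\geq b$ in the correction term. With $B=\sqrt{D^2-b^2}$, the result is

$$
T_{AB}(b)\geq\left[1-\frac{5.76}{b(2D+b)}\right]\frac{\pi n_0^2}{16}\left[DB(2D^2+b^2)-b^2(4D^2-b^2)\ln\frac{D+B}b\right].
$$

At $b^2=6.25,\ 12.5,\ 18.75,\ 25\ \mathrm{fm}^2$ this exceeds $245,\ 216,\ 189,\ 164\ \mathrm{fm}^{-2}$. The overlap $T_{AB}$ is radial and log-concave, so it decreases with $b$. Since $b^2$ is uniformly distributed up to at most $25\ \mathrm{fm}^2$,

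$$
\left\langle\frac1{T_{AB}}\right\rangle\leq\frac14\left(\frac1{245}+\frac1{216}+\frac1{189}+\frac1{164}\right)\mathrm{fm}^2<\frac{\mathrm{fm}^2}{198}.
$$
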